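# Period 1 quivers from one polynomial identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fordy and Marsh classified the quivers that one mutation carries to a rotation of themselves. We give a short, self-contained proof of the full classification, including the decomposition into primitives. Written as a polynomial $B(x,y)$, a quiver has period 1 exactly when
$$(1-xy)B=M(x)W(y)-W(x)M(y),$$
where $M$ and $W$ are read off from the arrows at the mutated vertex. Putting $xy=1$ shows that $M$ and $W$ are palindromic. Expanding them in the standard basis of palindromic polynomials then gives the classification.

## 1. The theorem

A quiver without loops or 2-cycles is identified with a skew-symmetric integer matrix $B=(b_{ij})$, where $b_{ij}$ is the signed number of arrows $i\to j$. We number the vertices $0,\dots,N-1$, one lower than in [FM], and put $r=\lfloor N/2\rfloor$. For $0<i,j<N$ let
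$$
m_i=b_{i0},\qquad \varepsilon_{ij}=\tfrac12\bigl(m_i|m_j|-|m_i|m_j\bigr).
$$
The *mutation* of $B$ at vertex $0$ [FZ] is the matrix $\tilde B$ obtained by negating row and column $0$ and replacing every other entry $b_{ij}$ by $b_{ij}+\varepsilon_{ij}$. The quiver has *period 1* if
$$
\tilde b_{i+1,j+1}=b_{ij}\qquad(0\le i,j<N),
$$
with the index $N$ read as $0$. This is the equation $\mu_1B=\rho B\rho^{-1}$ of [FM].

For $0\le k<l\le r$, let $P_{kl}$ be the quiver with one arrow $i\to j$ whenever
$$
k\le j<i\le N-1-k\quad\text{and}\quad i-j\in\{\,l-k,\ N-l-k\,\},
$$
and no other arrows. This is the *primitive* $B_{N-2k}^{(l-k)}$ of [FM], placed on the middle $N-2k$ vertices.

**Theorem** (Fordy–Marsh [FM, Theorems 6.1 and 6.6]). *For a skew-symmetric integer $N\times N$ matrix $B$, the following are equivalent.*

**(a)** *$B$ has period 1.*

**(b)** *$m_i=m_{N-i}$ for $0<i<N$, and*
$$
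B=\sum_{l=1}^{r}m_l\,P_{0l}+\sum_{1\le k<l\le r}\varepsilon_{kl}\,P_{kl}.\tag{1}
$$

**(c)** *$m_i=m_{N-i}$ for $0<i<N$, and*
$$
b_{ij}=m_{i-j}+\sum_{s=1}^{j}\varepsilon_{s,\,s+i-j}\qquad(0\le j<i<N).\tag{2}
$$

*Every such matrix is symmetric about the antidiagonal, that is, $b_{ij}=b_{N-1-j,\,N-1-i}$. Each $(m_1,\dots,m_r)\in\mathbb Z^r$ occurs for exactly one such matrix.*

## 2. Earlier proofs and what is new

Fordy and Marsh work entry by entry. They solve the recursion $b_{ij}=b_{i-1,j-1}+\varepsilon_{ji}$ to obtain (2). They then prove $m_i=m_{N-i}$ by an induction in which sums of $\varepsilon$'s are reindexed and cancelled in pairs. A second computation with such sums gives the antidiagonal symmetry. They display (1) for $N=4,5,6$ and read the general case off from (2), without a separate proof. The accounts in [FH, F, HLK] use the same recursion. Alman, Cuenca and Huang [ACH] extend the classification to double quivers.

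Mizuno [Mi] gives a different route, through a general correspondence between mutation loops and certain triples of matrices called T-data. In size one, the main condition on a T-datum is the *symplectic relation*
$$
A_+(t)A_-(t^{-1})=A_-(t)A_+(t^{-1}),\qquad A_\pm=1+t^N-\sum_{i=1}^{N-1}\max(\pm m_i,0)\,t^i .
$$
He shows by comparing coefficients that this forces $m_i=m_{N-i}$, and he recovers (2) from his general formula for the exchange matrix [Mi, Theorem 4.1 and Remark 4.2].

The contribution here is the proof. It rests on two identities which, to my knowledge, have not been used for this purpose.

* Identity (3) expresses period 1, boundary conditions included, as a single polynomial equation. It is immediate from the definition of mutation.
* Identity (4) shows that the primitives are the wedge products of basic palindromic polynomials, divided by $1-xy$.

Given these, one bilinear expansion yields existence, uniqueness, the decomposition (1) and the antidiagonal symmetry together. Both of Fordy and Marsh's computations with sums of $\varepsilon$'s disappear, and no theory of mutation loops is needed. The proof quotes no other result.

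Some ingredients are borrowed. The restriction of (3) to $xy=1$ is Mizuno's relation, so Step 2 reproves part of his Theorem 4.1. It does so by looking at the first failure of symmetry, which is also the idea behind the induction in [FM]. Quotients of the form $(f(x)g(y)-g(x)f(y))/(1-xy)$, for palindromic $f$ and $g$, are classical Toeplitz Bezoutians; see [HR], and [JR] for related skew forms.

## 3. Proof of the theorem

Identify a matrix $(b_{ij})$ with the polynomial $\sum b_{ij}x^iy^j$. For $f,g\in\mathbb Q[t]$ put
$$
f\wedge g=f(x)g(y)-g(x)f(y).
$$
This product is bilinear and alternating. An arrow $i\to j$ is the polynomial $t^i\wedge t^j$, and multiplication by $xy$ adds $1$ to every vertex label. Set
$$
M=\sum_{i=1}^{N-1}m_it^i,\qquad W=1+t^N-\tfrac12\sum_{i=1}^{N-1}|m_i|\,t^i .
$$

### Step 1. Mutation subtracts $M\wedge W$

Mutate $B$ at $0$, rename the mutated vertex $N$, and call the result $B'$. Period 1 means exactly that $B'=xyB$. To obtain $B'$ from $B$ we do three things:

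* delete the arrows at $0$, which subtracts $M\wedge1$;
* attach their reverses at $N$, which subtracts $M\wedge t^N$;
* add $\sum\varepsilon_{ij}x^iy^j=M\wedge\frac12\sum|m_i|t^i$.

Thus $B'=B-M\wedge W$, and $B$ has period 1 if and only if
$$
\boxed{(1-xy)\,B=M\wedge W.}\tag{3}
$$

### Step 2. Put $xy=1$

Suppose that (3) holds, and write $f^*=t^Nf(1/t)$. Substituting $(x,y)=(t,1/t)$ gives $MW^*=WM^*$, that is,
$$
W\,(M-M^*)=M\,(W-W^*).
$$
Suppose that $m_k\ne m_{N-k}$ for some $k$, and take the least such $k$. Then $M-M^*$ vanishes at $t=0$ to order exactly $k$, and $W-W^*$ vanishes to order at least $k$. Since $M(0)=0$ and $W(0)=1$, the right side is divisible by $t^{k+1}$ and the left side is not. Hence period 1 forces $m_i=m_{N-i}$ for all $i$.

### Step 3. Expand

Let $e_k=t^k+t^{N-k}$ for $0\le k<N/2$, and let $e_{N/2}=t^{N/2}$ if $N$ is even. We claim that
$$
(1-xy)\,P_{kl}=e_l\wedge e_k\qquad(0\le k<l\le r).\tag{4}
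$$
For each $c$ in the set $\{l-k,\ N-l-k\}$, the arrows of $P_{kl}$ with $i-j=c$ form a geometric progression with ratio $xy$:
$$
t^{k+c}\wedge t^{k}+\dots+t^{N-k-1}\wedge t^{N-k-c-1}.
$$
Multiplying it by $1-xy$ leaves $t^{k+c}\wedge t^k+t^{N-k-c}\wedge t^{N-k}$. As $c$ varies, each of $k+c$ and $N-k-c$ runs once through the set $\{l,N-l\}$. The total is $e_l\wedge t^k+e_l\wedge t^{N-k}$, which proves (4).

Now suppose that $m_i=m_{N-i}$ for all $i$. Then
$$
M=\sum_{l=1}^rm_le_l,\qquad W=e_0-\tfrac12\sum_{k=1}^r|m_k|e_k,
$$
and bilinearity gives
$$
M\wedge W=\sum_{l=1}^r m_l\;e_l\wedge e_0+\sum_{1\le k<l\le r}\varepsilon_{kl}\;e_l\wedge e_k .
$$
So, by (4), equation (3) is just equation (1) multiplied by the nonzero polynomial $1-xy$. Together with Steps 1 and 2, this proves **(a) ⇔ (b)**.

### Reading off the remaining statements

*Symmetry.* The reflection $(i,j)\mapsto(N-1-j,\,N-1-i)$ preserves the conditions defining each $P_{kl}$. It therefore fixes the matrix (1).

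*Parameters.* Extend any $(m_1,\dots,m_r)\in\mathbb Z^r$ by $m_{N-i}=m_i$, and define an integer matrix by (1). Only the $P_{0l}$ meet vertex $0$, so its column $0$ is $(0,m_1,\dots,m_{N-1})$. It is thus the unique matrix satisfying (b) with these parameters.

*(a) ⇔ (c).* For $0\le j<i<N$, the coefficient of $x^iy^j$ in $M\wedge W$ is $m_i$ if $j=0$ and $\varepsilon_{ji}$ otherwise. If $B$ has period 1, then (3) gives
$$B=(M\wedge W)(1+xy+x^2y^2+\cdots),$$
and taking the coefficient of $x^iy^j$ gives (2). Conversely, let $B$ satisfy (c). We have just seen that there is a period 1 matrix with the same column $0$, and that it satisfies (2). It therefore equals $B$. ∎

**Example.** For the Somos-4 recurrence, $N=4$ and $(m_1,m_2,m_3)=(1,-2,1)$. Then
$$
M\wedge W=(e_1-2e_2)\wedge\bigl(e_0-\tfrac12e_1-e_2\bigr)=e_1\wedge e_0-2\,e_2\wedge e_0+2\,e_2\wedge e_1 .
$$
Hence $B=P_{01}-2P_{02}+2P_{12}$. This is the Somos-4 quiver $B_4^{(1)}-2B_4^{(2)}+2B_2^{(1)}$ of [FM].

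## 4. A by-product: frozen vertices

The same method gives the classification of period 1 ice quivers [FM, Theorem 10.2]. Such a quiver is a period 1 matrix $B$ with one extra row $(c_0,\dots,c_{N-1})$ for each frozen vertex. Mutation at $0$ acts on an extra row by
$$
\tilde c_0=-c_0,\qquad \tilde c_j=c_j+\tfrac12\bigl(c_0|m_j|-|c_0|m_j\bigr)\quad(0<j<N).
$$
Each extra row must be *periodic*: $\tilde c_{j+1}=c_j$ for all $j$, with $N$ read as $0$. Put $C=\sum c_jt^j$, and note that the polynomials $A_\pm$ of Section 2 are $A_\pm=W\mp\frac12M$.

**Corollary** (Fordy–Marsh). *Let $B$ have period 1. A nonzero extra row is periodic if and only if $c_0\ne0$ and, for some $1\le s\le r$,*
$$
A=1-t^s-t^{N-s}+t^N\quad\text{and}\quad C=c_0\,(1+t+\dots+t^{s-1})(1-t^{N-s}),
$$
*where $A=A_-$ if $c_0>0$ and $A=A_+$ if $c_0<0$.*

For $c_0>0$, the condition on $A$ says that the only negative $m_i$ are $m_s=m_{N-s}=-1$, or $m_s=-2$ when $N=2s$. For $c_0<0$ the signs are reversed.

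*Proof.* As in Step 1, mutating and renaming turns $C$ into $C-c_0W-\frac12|c_0|M$. Periodicity says that this equals $tC$. If $c_0=0$, this forces $C=0$. Otherwise it reads
$$
(1-t)\,C=c_0A .
$$
Putting $t=1$ gives $A(1)=0$. Then $1+t^N-A$ is palindromic, has no constant term, and has nonnegative integer coefficients summing to $2$. So it equals $t^s+t^{N-s}$ for some $1\le s\le r$. Hence $A=(1-t^s)(1-t^{N-s})$, and dividing by $1-t$ gives the stated $C$. Conversely, the stated $A$ and $C$ satisfy $(1-t)C=c_0A$. ∎
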